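\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\gh}{{\mathfrak h}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\gw}{{\mathfrak w}}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\LOm}{L^2(\Om;d^nx)}
\newcommand{\LdOm}{L^2(\dOm;d^{n-1}\sigma)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ind}{ind}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
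\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Triangle Inequality for Eigenvalues]{A Triangle Inequality for
Dirichlet and Neumann Eigenvalues of Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_j$ and $\mu_j$, $j\in\bbN$, be the Dirichlet and Neumann
eigenvalues of $-\Delta+V$, $V\geq 0$, on an arbitrary open set
$\Om\subseteq\bbR^n$. We prove that
\[
\mu_{j+k}^{1/2}\leq\mu_j^{1/2}+\lambda_k^{1/2},\qquad
\lambda_{j+k}^{1/2}\leq\lambda_j^{1/2}+\lambda_k^{1/2},\qquad j,k\in\bbN.
\]
The first inequality contains Friedlander's inequality
$\mu_{k+1}\leq\lambda_k$. The second extends the optimal one-dimensional
ratio bounds of Ashbaugh and Benguria to all dimensions. On Lipschitz
domains both are cases of a superadditivity law for the Pr\"ufer angles of
the Dirichlet-to-Neumann map.

Applications to mixed boundary conditions, the integrated density of states,
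spectral gaps, magnetic operators, and sub-Laplacians are included.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We begin on the half-line, where the mechanism behind our results is easy to
see. Suppose $0\leq V\in L^1((0,\infty);dx)$ and $a>0$. The Pr\"ufer angle
$\theta(a,\cdot)$ of the solution of $-\phi''+V\phi=a^2\phi$ with
$\phi(0)=0$, $\phi'(0)=1$, satisfies
\begin{equation}\label{1.1}
\phi'/\phi=a\cot(\theta),\qquad
\theta'=a-a^{-1}V\sin^2(\theta),\qquad \theta(a,0)=0.
\end{equation}
The limit $\delta(a)=\lim_{x\to\infty}[ax-\theta(a,x)]$ is the argument of
the Jost function. By the formula of Jost and Pais \cite{JP51}, it is also the
argument of the Fredholm perturbation determinant. By Cauchy's inequality,
\begin{equation}\label{1.2}
\frac{\sin^2(s+t)}{a+b}\leq\frac{\sin^2(s)}{a}+\frac{\sin^2(t)}{b},
\qquad s,t\in\bbR,\; a,b>0.
\end{equation}
Hence $\theta(a,\cdot)+\theta(b,\cdot)$ is a subsolution of the differential
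equation in \eqref{1.1} at frequency $a+b$, and
\begin{equation}\label{1.3}
\theta(a+b,x)\geq\theta(a,x)+\theta(b,x),\qquad
\delta(a+b)\leq\delta(a)+\delta(b).
\end{equation}
A comparison of this kind, between one frequency and its integer multiples,
underlies the following classical result.

\begin{theorem}[Ashbaugh and Benguria \cite{AB89}]\label{t1.1}
Let $0\leq V\in L^1((0,L);dx)$. Then the Dirichlet eigenvalues of
$-d^2/dx^2+V$ on $(0,L)$ satisfy $\lambda_{\ell k}\leq\ell^2\lambda_k$,
$k,\ell\in\bbN$.
\end{theorem}

On a domain $\Om\subset\bbR^n$, $n\geq2$, the logarithmic derivative in
\eqref{1.1} becomes the Dirichlet-to-Neumann map $M_\Om(z)$. Gesztesy, Mitrea,
and Zinchenko \cite{GMZ07} extended the Jost--Pais formula to this setting.
They used it to express differences of Dirichlet and Neumann counting
functions through a boundary determinant built from $M_\Om(z)$. Their formula
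is an identity and leaves open how these counting functions compare. For $V=0$
the basic comparison is the following one, in which
$0=\mu_1<\mu_2\leq\cdots$ are the Neumann eigenvalues.

\begin{theorem}[Friedlander \cite{Fr91}, Filonov \cite{Fi05}]\label{t1.2}
Let $\Om\subset\bbR^n$, $n\geq2$, be a bounded, connected Lipschitz domain
and let $V=0$. Then $\mu_{k+1}<\lambda_k$, $k\in\bbN$.
\end{theorem}

Theorem \ref{t1.2} fails for Schr\"odinger operators, because a potential that
is large near $\dOm$ makes the low eigenvalues insensitive to the boundary
condition.

We show that Theorems \ref{t1.1} and \ref{t1.2} are instances of one
inequality, valid in every dimension and for every nonnegative potential. If
the spectra are not discrete, $\lambda_j$ and $\mu_j$ are understood as the
min-max values in \eqref{2.4}.

\begin{theorem}\label{t1.3}
Let $\Om\subseteq\bbR^n$, $n\in\bbN$, be open and nonempty, and let
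$0\leq V\in L^1_{\rm loc}(\Om;d^nx)$. Then, for all $j,k\in\bbN$,
\begin{align}
\mu_{j+k}^{1/2}&\leq\mu_j^{1/2}+\lambda_k^{1/2},\label{1.4}\\
\lambda_{j+k}^{1/2}&\leq\lambda_j^{1/2}+\lambda_k^{1/2}.\label{1.5}
\end{align}
If $\Om$ is a bounded interval and $V=0$, both are equalities for all $j,k$.
If $n\geq2$, $\Om$ is a bounded, connected Lipschitz domain, and $V$ is
bounded, both are strict.
\end{theorem}

The multi-dimensional counterpart of \eqref{1.3} concerns the
Dirichlet-to-Neumann map itself. As in \cite{GMZ07}, $M_\Om(E)$ sends the
boundary values of a solution of $(-\Delta+V-E)u=0$ to $-\partial_\nu u$. For
$a>0$, $a^2$ not a Dirichlet eigenvalue, and $\alpha\in[0,\pi)$, put
\begin{equation}\label{1.6}
\cN(a,\alpha)=\#\{j\,|\,\lambda_j<a^2\}
+\#\big\{\text{eigenvalues of $M_\Om(a^2)$ above $a\cot(\alpha)$}\big\},
\end{equation}
where $\cot(0)=+\infty$. Formula \eqref{2.8} below extends $\cN$ to all $a>0$.

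\begin{theorem}\label{t1.4}
Let $\Om\subset\bbR^n$, $n\geq2$, be a bounded, connected Lipschitz domain and
let $0\leq V\in L^\infty(\Om;d^nx)$. Then
\begin{equation}\label{1.7}
\cN(a+b,\alpha+\beta)\geq\cN(a,\alpha)+\cN(b,\beta)
\end{equation}
for all $a,b>0$ and $\alpha,\beta\geq0$ with $\alpha+\beta<\pi$.
\end{theorem}

The choices $(\alpha,\beta)=(\pi/2,0)$ and $(0,0)$ correspond to \eqref{1.4}
and \eqref{1.5}.

The proofs rest on the identity in Theorem \ref{t4.2}. It says that trial
functions $u$ and $v$ at frequencies $a$ and $b$ combine into the trial
function
\begin{equation}\label{1.8}
w=e^{ibx_1}u+e^{-iax_1}v
\end{equation}
at frequency $a+b$. No orthogonality between $u$ and $v$ is required. For
$u=1$ and $a\downarrow0$, \eqref{1.8} reduces to Filonov's trial function
\cite{Fi05}, and the identity may be viewed as an extension of his argument.

These results relate to earlier work as follows.

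$(i)$ For $j=1$, \eqref{1.4} reads
\begin{equation}\label{1.9}
\mu_{k+1}^{1/2}\leq\lambda_k^{1/2}+\mu_1^{1/2}.
\end{equation}
This is Friedlander's inequality when $V=0$ and $\Om$ has finite volume. For
$V\geq0$ it supplies a correction term that is optimal for $n=1$ (cf.\ Remark
\ref{r4.6}). Rohleder \cite{Ro21} obtained inequalities without a correction
term, for convex domains and special classes of potentials. The cases
$j\geq2$ of \eqref{1.4} appear to be new even for the Laplacian.

$(ii)$ Iteration of \eqref{1.5} gives $\lambda_{\ell k}\leq\ell^2\lambda_k$,
that is, Theorem \ref{t1.1} in every dimension. Since no oscillation theory is
used, this persists for matrix-valued potentials and magnetic fields.

$(iii)$ The conjecture that $\lambda_{2k}/\lambda_k$ is at most the ratio
$\lambda_2/\lambda_1$ of a ball \cite[Problem~3]{As99} was recently disproved
by He, Tang, and Zhang \cite{HTZ26}. They found planar domains with
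$\lambda_{2k}/\lambda_k>13/5$. By \eqref{1.5}, the supremum of this ratio is
at most $4$. The bounds of Harrell and Hermi \cite{HH08} give $6$ in the plane
(they are better than \eqref{1.5} for this ratio when $n\geq3$). For the ratio
$\lambda_{k+1}/\lambda_k$, the sharp planar bound is due to Huang, Song, Zhou,
and Zou \cite{HSZZ26}.

$(iv)$ Friedlander's inequality has been extended to Robin conditions
\cite{GM09}, mixed conditions \cite{LR17}, and Heisenberg and Carnot groups
\cite{FL10}, \cite{FHL24}. Theorem \ref{t1.4}, Corollary \ref{c4.8}, and
Appendix \ref{sA} give two-index inequalities for local Robin conditions,
mixed conditions, and sub-Laplacians, with a potential.

Our results fall short of the two main open problems on these counting
functions. The Levine--Weinberger inequality $\mu_{k+n}\leq\lambda_k$
\cite{LW86} is not obtained here for nonconvex domains (see \cite{Ro26} for
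simply connected planar ones). Neither is P\'olya's conjecture, for which the
simply connected planar case is due to Tang and Wang \cite{TW26}. Our identity
uses a single direction in $\bbR^n$, and so the exponent $1/2$ in
\eqref{1.4} and \eqref{1.5} is that of the one-dimensional Weyl law. We
return to this point in Remark \ref{r4.10}.

We close with some notation. Scalar products are linear in the second factor,
and $(\cdot,\cdot)$, $\|\cdot\|$ refer to $\LOm$ unless another space is
specified. For a sesquilinear form $\gq$ we write $\gq[u]=\gq(u,u)$. By
$\ind(\gq;\cQ)\in\{0,1,\dots,\infty\}$ we denote the supremum of the
dimensions of the subspaces of $\cQ$ on which $\gq$ is negative definite.
Eigenvalues are counted with multiplicity, and $\sigma(\cdot)$ denotes the
spectrum.

\section{Schr\"odinger Operators with Dirichlet, Neumann, and Robin Boundary
Conditions}\label{s2}

This section fixes the quadratic forms and counting functions used later.

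\begin{hypothesis}\label{h2.1}
Let $n\in\bbN$, let $\Om\subseteq\bbR^n$ be open and nonempty, and let
$0\leq V\in L^1_{\rm loc}(\Om;d^nx)$.
\end{hypothesis}

We write $H^1(\Om)$ for the space of $u\in\LOm$ with $\nabla u\in\LOm^n$, and
$H^1_0(\Om)$ for the closure of $C_0^\infty(\Om)$ in it. Set
\begin{equation}\label{2.1}
\cQ^N=\big\{u\in H^1(\Om)\,\big|\,V^{1/2}u\in\LOm\big\},\qquad
\cQ^D=\cQ^N\cap H^1_0(\Om).
\end{equation}
With $D=-i\,\partial/\partial x_1$, we split the energy form as
\begin{equation}\label{2.2}
\gh[u]=\|Du\|^2+\gw[u],\qquad
\gw[u]=\int_\Om d^nx\,\Big(\sum_{m=2}^n|\partial_mu|^2+V|u|^2\Big).
\end{equation}
The form $\gh$ is densely defined, nonnegative, and closed on $\cQ^D$ and on
$\cQ^N$. The associated self-adjoint operators are $H^D_\Om$ and $H^N_\Om$.

Multiplication by $e^{itx_1}$, $t\in\bbR$, leaves $\cQ^D$ and $\cQ^N$
invariant, and
\begin{equation}\label{2.3}
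D\big(e^{itx_1}u\big)=e^{itx_1}(Du+tu),\qquad
\gw\big[e^{itx_1}u\big]=\gw[u].
\end{equation}
The min-max values of $H^D_\Om$ and $H^N_\Om$ are
\begin{equation}\label{2.4}
\lambda_j=\inf_{\substack{\cL\subset\cQ^D\\ \dim(\cL)=j}}\;
\max_{0\neq u\in\cL}\frac{\gh[u]}{\|u\|^2},\qquad
\mu_j=\inf_{\substack{\cL\subset\cQ^N\\ \dim(\cL)=j}}\;
\max_{0\neq u\in\cL}\frac{\gh[u]}{\|u\|^2}.
\end{equation}
They are the eigenvalues whenever the corresponding resolvent is compact. We
also need the transversal thresholds
\begin{equation}\label{2.5}
e^D=\inf_{0\neq u\in\cQ^D}\frac{\gw[u]}{\|u\|^2},\qquad
e^N=\inf_{0\neq u\in\cQ^N}\frac{\gw[u]}{\|u\|^2}.
\end{equation}
They satisfy $0\leq e^N\leq e^D\leq\lambda_1$ and $e^N\leq\mu_1$.

Boundary traces require a stronger assumption.

\begin{hypothesis}\label{h2.2}
Let $n\geq2$, let $\Om\subset\bbR^n$ be a bounded, connected Lipschitz domain,
and let $0\leq V\in L^\infty(\Om;d^nx)$.
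\end{hypothesis}

Under Hypothesis \ref{h2.2} one has $\cQ^N=H^1(\Om)$, and $\cQ^D=H^1_0(\Om)$
is the kernel of the Dirichlet trace $\gamma_D\colon H^1(\Om)\to\LdOm$. Both
operators then have compact resolvents. We denote the outward unit normal by
$\nu=(\nu_1,\dots,\nu_n)$ and put
\begin{equation}\label{2.6}
N^D(E)=\#\{j\,|\,\lambda_j<E\},\qquad N^N(E)=\#\{j\,|\,\mu_j<E\}.
\end{equation}
For $a>0$ and $\alpha\in(0,\pi)$ we introduce the Robin form
\begin{equation}\label{2.7}
\gq_{a,\alpha}[u]=\gh[u]-a^2\|u\|^2
+a\cot(\alpha)\|\gamma_Du\|^2_{\LdOm},\qquad u\in\cQ_\alpha=H^1(\Om).
\end{equation}
For $\alpha=0$ the boundary term is omitted and $\cQ_0=H^1_0(\Om)$. Finally,
we define
\begin{equation}\label{2.8}
\cN(a,\alpha)=\ind(\gq_{a,\alpha};\cQ_\alpha),\qquad a>0,\;\alpha\in[0,\pi).
\end{equation}
By \eqref{2.4}, $\cN(a,0)=N^D(a^2)$ and $\cN(a,\pi/2)=N^N(a^2)$.

\section{Dirichlet-to-Neumann Maps and Counting Functions}\label{s3}

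Here we check that \eqref{1.6} and \eqref{2.8} agree. The argument is the
standard one from \cite{Fr91} (see also \cite{AM12}, \cite{Sa08}).

Assume Hypothesis \ref{h2.2}, let $E\in\bbR\backslash\sigma(H^D_\Om)$, and set
\begin{equation}\label{3.1}
\cS_E=\big\{u\in H^1(\Om)\,\big|\,\gh(\varphi,u)=E(\varphi,u)
\text{ for all }\varphi\in H^1_0(\Om)\big\}.
\end{equation}
By the Fredholm alternative,
\begin{equation}\label{3.2}
H^1(\Om)=H^1_0(\Om)\dotplus\cS_E.
\end{equation}
Thus $\gamma_D$ maps $\cS_E$ bijectively onto $H^{1/2}(\dOm)$. The form
\begin{equation}\label{3.3}
H^{1/2}(\dOm)\ni\gamma_Du\mapsto\gh[u]-E\|u\|^2,\qquad u\in\cS_E,
\end{equation}
is closed and bounded from below in $\LdOm$, and the associated operator has
compact resolvent (cf.\ \cite{AM12}; a bounded potential does not affect the
argument). This operator is $-M_\Om(E)$.

\begin{lemma}\label{l3.1}
Assume Hypothesis \ref{h2.2}, and let $a>0$, $a^2\notin\sigma(H^D_\Om)$, and
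$\alpha\in[0,\pi)$. Then the number $\cN(a,\alpha)$ in \eqref{2.8} is given by
\eqref{1.6}. In particular, $M_\Om(a^2)$ has exactly $N^N(a^2)-N^D(a^2)$
positive eigenvalues.
\end{lemma}
\begin{proof}
The case $\alpha=0$ is clear. For $\alpha>0$, the two summands in \eqref{3.2}
are orthogonal with respect to $\gq_{a,\alpha}$, by \eqref{3.1} and since
$\gamma_D$ vanishes on $H^1_0(\Om)$. Hence the indices on the two summands
add. The index on $H^1_0(\Om)$ is $N^D(a^2)$. By \eqref{3.3}, the restriction
of $\gq_{a,\alpha}$ to $\cS_{a^2}$ is the form of
$a\cot(\alpha)-M_\Om(a^2)$. Its index is the second term in \eqref{1.6}.
\end{proof}

\section{The Triangle Inequality and its Applications}\label{s4}

We start with an algebraic identity, which takes the place of \eqref{1.2}.
Throughout this section,
\[
a,b>0,\qquad c=a+b.
\]
Every Hermitian form $\mathfrak t$ satisfies
\begin{equation}\label{4.1}
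a\,\mathfrak t[X]+b\,\mathfrak t[Y]-\frac1c\,\mathfrak t[aX+bY]
=\frac{ab}{c}\,\mathfrak t[X-Y].
\end{equation}

\begin{lemma}\label{l4.1}
Let $f,g,F,G$ be vectors in a complex Hilbert space. Then
\begin{align}
&\frac{\|F-bf\|^2-a^2\|f\|^2}{a}+\frac{\|G+ag\|^2-b^2\|g\|^2}{b}
-\frac{\|F+G\|^2-c^2\|f+g\|^2}{c}\notag\\
&\qquad=\frac{ab}{c}\Big\|\frac{F-cf}{a}-\frac{G+cg}{b}\Big\|^2
+2\Re\big[(g,F)-(f,G)\big].\label{4.2}
\end{align}
\end{lemma}
\begin{proof}
Put $p=(F-bf)/a$, $r=(G+ag)/b$, $X=p-g$, and $Y=r+f$. Then
\[
aX+bY=F+G,\qquad X-Y=\frac{F-cf}{a}-\frac{G+cg}{b}.
\]
By \eqref{4.1}, the left-hand side of \eqref{4.2} minus $(ab/c)\|X-Y\|^2$
equals
\[
a\big(\|p\|^2-\|f\|^2-\|p-g\|^2\big)+b\big(\|r\|^2-\|g\|^2-\|r+f\|^2\big)
+c\|f+g\|^2.
\]
On expanding, all squared norms cancel. What remains is
\[
2\Re\big[(g,ap)-(f,br)+c(f,g)\big]=2\Re\big[(g,F)-(f,G)\big].\qedhere
\]
\end{proof}

For $e\in\bbR$ and $s>0$ we abbreviate
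\begin{equation}\label{4.3}
\gw^e[u]=\gw[u]-e\|u\|^2,\qquad \gq_s^e[u]=\gh[u]-(e+s^2)\|u\|^2.
\end{equation}
The next identity is the source of all our inequalities.

\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h2.1}, and let $e\in\bbR$ and $u,v\in\cQ^N$. Define
\begin{equation}\label{4.4}
f=e^{ibx_1}u,\qquad g=e^{-iax_1}v,\qquad w=f+g,\qquad
\psi_\pm=\frac fa\pm\frac gb.
\end{equation}
Then
\begin{equation}\label{4.5}
\frac{\gq_a^e[u]}{a}+\frac{\gq_b^e[v]}{b}-\frac{\gq_c^e[w]}{c}
=\frac{ab}{c}\Big(\|D\psi_--c\psi_+\|^2+\gw^e[\psi_-]\Big)+B(f,g),
\end{equation}
where $B(f,g)=2\Re[(g,Df)-(f,Dg)]$. If $u$ or $v$ lies in $\cQ^D$, then
$B(f,g)=0$. Under Hypothesis \ref{h2.2},
\begin{equation}\label{4.6}
B(f,g)=2\int_{\dOm}d^{n-1}\sigma\,\nu_1
\Im\big(\overline{\gamma_Dg}\,\gamma_Df\big).
\end{equation}
\end{theorem}
\begin{proof}
Let $F=Df$ and $G=Dg$. By \eqref{2.3}, $\|F-bf\|=\|Du\|$ and
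$\|G+ag\|=\|Dv\|$. Moreover,
\[
\frac{F-cf}{a}-\frac{G+cg}{b}=D\psi_--c\psi_+.
\]
Applying \eqref{4.1} to $\gw^e$ with $X=f/a$ and $Y=g/b$, and using
\eqref{2.3} again, gives
\begin{equation}\label{4.7}
\frac{\gw^e[u]}{a}+\frac{\gw^e[v]}{b}-\frac{\gw^e[w]}{c}
=\frac{ab}{c}\,\gw^e[\psi_-].
\end{equation}
Adding \eqref{4.2} and \eqref{4.7} yields \eqref{4.5}.

If $g\in C_0^\infty(\Om)$, then $(g,Df)=(Dg,f)$ by the definition of weak
derivatives. This extends to $g\in H^1_0(\Om)$ by continuity, and it implies
$B(f,g)=0$. The case $f\in H^1_0(\Om)$ is symmetric. In general,
\[
B(f,g)=2\Im\int_\Om d^nx\,\partial_1(\overline g f),
\]
so \eqref{4.6} follows from the divergence theorem on Lipschitz domains.
\end{proof}

We can now prove the principal result. The choice $e=0$ gives \eqref{1.4} and
\eqref{1.5}.

\begin{theorem}\label{t4.3}
Assume Hypothesis \ref{h2.1} and let $j,k\in\bbN$. Then
\begin{align}
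(\mu_{j+k}-e)^{1/2}&\leq(\mu_j-e)^{1/2}+(\lambda_k-e)^{1/2},
\qquad e\leq e^N,\label{4.8}\\
(\lambda_{j+k}-e)^{1/2}&\leq(\lambda_j-e)^{1/2}+(\lambda_k-e)^{1/2},
\qquad e\leq e^D.\label{4.9}
\end{align}
\end{theorem}
\begin{proof}
Let $e\leq e^N$, so that $\gw^e\geq0$ on $\cQ^N$. Choose $a>(\mu_j-e)^{1/2}$
and $b>(\lambda_k-e)^{1/2}$. By \eqref{2.4}, $\gq_a^e$ is negative definite on
some $j$-dimensional subspace $\cL_1\subset\cQ^N$, and $\gq_b^e$ is negative
definite on some $k$-dimensional subspace $\cL_2\subset\cQ^D$.

Let $u\in\cL_1$ and $v\in\cL_2$ be not both zero. By Theorem \ref{t4.2},
\begin{equation}\label{4.10}
\frac{\gq_c^e[w]}{c}\leq\frac{\gq_a^e[u]}{a}+\frac{\gq_b^e[v]}{b}<0.
\end{equation}
In particular $w\neq0$, so the linear map $(u,v)\mapsto w$ is injective on
$\cL_1\times\cL_2$. Its range is a $(j+k)$-dimensional subspace of $\cQ^N$ on
which $\gq_c^e$ is negative definite. Hence $\mu_{j+k}<e+(a+b)^2$. Letting $a$
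and $b$ decrease to their lower bounds proves \eqref{4.8}.

For \eqref{4.9}, let $e\leq e^D$ and $a>(\lambda_j-e)^{1/2}$, and take
$\cL_1\subset\cQ^D$. Then $w$ and $\psi_-$ lie in $\cQ^D$, where
$\gw^e\geq0$, and the same argument applies.
\end{proof}

Next we turn to strictness.

\begin{theorem}\label{t4.4}
Assume Hypothesis \ref{h2.2}. Then \eqref{1.4} and \eqref{1.5} are strict for
all $j,k\in\bbN$.
\end{theorem}
\begin{proof}
Consider \eqref{1.4}. If $\mu_j=0$, then $V=0$ and $j=1$ since $\Om$ is
connected, and the claim is Theorem \ref{t1.2}.

Otherwise, let $e=0$, $a=\mu_j^{1/2}$, and $b=\lambda_k^{1/2}$. Let $\cL_1$ be
the span of the first $j$ Neumann eigenfunctions and $\cL_2$ the span of the
first $k$ Dirichlet eigenfunctions. As in the previous proof, it suffices to
show that $u\in\cL_1$, $v\in\cL_2$, and $\gq_c^0[w]\geq0$ imply $u=v=0$.

Under these assumptions the three terms on the left-hand side of \eqref{4.5}
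are nonpositive, while the right-hand side is nonnegative. Therefore
\begin{equation}\label{4.11}
\gq_a^0[u]=0,\qquad \gw[\psi_-]=0,\qquad D\psi_-=c\psi_+.
\end{equation}
The second relation gives $\partial_2\psi_-=0$. The third then gives
$\partial_2\psi_+=0$ in the sense of distributions. Hence $\partial_2v=0$. The
extension of $v$ by zero lies in $H^1(\bbR^n)$ and does not depend on $x_2$,
so $v=0$.

Now $\psi_\pm=f/a$, and \eqref{4.11} yields $\gw[u]=0$ and $Du=au$. Since
$u\in\cL_1$ and $\gq_a^0[u]=0$, one also has $H^N_\Om u=a^2u$. We test this
equation with $x_1u\in H^1(\Om)$. As $\gw(u,\cdot)=0$ by Cauchy's inequality,
\[
0=(Du,D(x_1u))-a^2(u,x_1u)=(Du,-iu)=-ia\|u\|^2.
\]
Thus $u=0$. The proof for \eqref{1.5} is the same, with $a=\lambda_j^{1/2}>0$
and Dirichlet eigenfunctions in $\cL_1$.
\end{proof}

For $\Om=(0,L)$ and $V=0$ one has $\lambda_j^{1/2}=j\pi/L$ and
$\mu_j^{1/2}=(j-1)\pi/L$, which gives equality in \eqref{1.4} and \eqref{1.5}.
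This completes the proof of Theorem \ref{t1.3}.

When neither $u$ nor $v$ vanishes on $\dOm$, the term $B(f,g)$ is absorbed by
the addition theorem for the cotangent. The following result, together with
Lemma \ref{l3.1}, is Theorem \ref{t1.4}.

\begin{theorem}\label{t4.5}
Assume Hypothesis \ref{h2.2}, and let $\alpha,\beta\geq0$ with
$\tau=\alpha+\beta<\pi$. If $u\in\cQ_\alpha$ and $v\in\cQ_\beta$, then the
function $w$ in \eqref{4.4} lies in $\cQ_\tau$ and
\begin{equation}\label{4.12}
\frac{\gq_{c,\tau}[w]}{c}\leq\frac{\gq_{a,\alpha}[u]}{a}
+\frac{\gq_{b,\beta}[v]}{b}.
\end{equation}
Consequently, $\cN(a+b,\alpha+\beta)\geq\cN(a,\alpha)+\cN(b,\beta)$.
\end{theorem}
\begin{proof}
Suppose first that $\beta=0$. Then $B(f,g)=0$, $\tau=\alpha$, and
$|\gamma_Dw|=|\gamma_Du|$. Thus $w\in\cQ_\tau$, the boundary terms on the two
sides of \eqref{4.12} agree, and \eqref{4.12} follows from \eqref{4.5} with
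$e=0$. The case $\alpha=0$ is symmetric.

Now let $\alpha,\beta>0$. By \eqref{4.5} and \eqref{4.6}, the right-hand side
of \eqref{4.12} exceeds the left-hand side by at least the integral over
$\dOm$ of
\begin{equation}\label{4.13}
\cot(\alpha)|f|^2+\cot(\beta)|g|^2-\cot(\tau)|f+g|^2
+2\nu_1\Im(\overline gf),
\end{equation}
where we have suppressed $\gamma_D$. This is a Hermitian form in
$(f,g)\in\bbC^2$. Its diagonal entries $\cot(\alpha)-\cot(\tau)$ and
$\cot(\beta)-\cot(\tau)$ are positive, and its off-diagonal entries have
squared modulus $\cot^2(\tau)+\nu_1^2$. Its determinant is therefore
\[
\cot(\alpha)\cot(\beta)-\cot(\tau)[\cot(\alpha)+\cot(\beta)]-\nu_1^2
=1-\nu_1^2\geq0.
\]
Hence \eqref{4.13} is nonnegative and \eqref{4.12} holds. The inequality for
$\cN$ follows from \eqref{4.12} by the injectivity argument after
\eqref{4.10}.
\end{proof}

\begin{remark}\label{r4.6}
$(i)$ Inequality \eqref{4.9} is attained in every dimension. Let
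$\Om=(0,L)\times\omega$ with $\omega\subset\bbR^{n-1}$ a ball, and let $V=0$.
Then $e^D$ is the first Dirichlet eigenvalue of $\omega$. Given $j$ and $k$,
one has $\lambda_m=e^D+(m\pi/L)^2$ for all $m\leq j+k$ once $L$ is large. Thus
\eqref{4.9} is an equality for $e=e^D$.

$(ii)$ The correction term in \eqref{1.9} is optimal for $n=1$. Let
$\Om=(-1,2)$, and let $V=0$ on $(0,1)$ and $V=t$ elsewhere. As
$t\uparrow\infty$, both $\mu_m$ and $\lambda_m$ converge to $(m\pi)^2$ by
monotone convergence of forms. Hence both sides of \eqref{1.9} converge to
$(k+1)\pi$.
\end{remark}

We give three applications. Friedlander derived his inequality from the fact
that, for $V=0$, $M_\Om(E)$ has a positive eigenvalue at each positive energy
outside the Dirichlet spectrum. Our first application extends this fact to
Schr\"odinger operators and to more than one eigenvalue. By
\cite[Sect.~4]{GMZ07}, the number being estimated is the one which, relative
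to its value for $V=0$, is measured by the argument of the Jost--Pais boundary
determinant.

\begin{corollary}\label{c4.7}
Assume Hypothesis \ref{h2.2} and let $0<a<c$, $c^2\notin\sigma(H^D_\Om)$. Then
the number of positive eigenvalues of $M_\Om(c^2)$ is at least
\begin{equation}\label{4.14}
N^N(a^2)-\#\big\{j\,\big|\,(c-a)^2\leq\lambda_j<c^2\big\}.
\end{equation}
\end{corollary}
\begin{proof}
Theorem \ref{t4.5} with $(\alpha,\beta)=(\pi/2,0)$ gives
$N^N(c^2)\geq N^N(a^2)+N^D((c-a)^2)$. Subtract $N^D(c^2)$ and apply Lemma
\ref{l3.1}.
\end{proof}

The second application concerns mixed boundary conditions. For a measurable
set $\Gamma\subseteq\dOm$, let $\lambda_j^\Gamma$ be the min-max values of
$\gh$ on
\[
\cQ^\Gamma=\{u\in H^1(\Om)\,|\,\gamma_Du=0\text{ a.e.\ on }\Gamma\}.
\]

\begin{corollary}\label{c4.8}
Assume Hypothesis \ref{h2.2}. Let $\Gamma_1,\Gamma_2\subseteq\dOm$ be
measurable, and suppose that a fixed unit vector is orthogonal to $\nu$ a.e.\
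on $\dOm\backslash(\Gamma_1\cup\Gamma_2)$. Then
\begin{equation}\label{4.15}
\big(\lambda_{j+k}^{\Gamma_1\cap\Gamma_2}\big)^{1/2}\leq
\big(\lambda_j^{\Gamma_1}\big)^{1/2}+\big(\lambda_k^{\Gamma_2}\big)^{1/2},
\qquad j,k\in\bbN.
\end{equation}
In particular, $\mu_{j+k}^{1/2}\leq(\lambda_j^{\Gamma})^{1/2}
+(\lambda_k^{\dOm\backslash\Gamma})^{1/2}$ for every measurable
$\Gamma\subseteq\dOm$.
\end{corollary}
\begin{proof}
Choose the $x_1$-axis along the given vector. If $u\in\cQ^{\Gamma_1}$ and
$v\in\cQ^{\Gamma_2}$, then $w\in\cQ^{\Gamma_1\cap\Gamma_2}$ and the integrand
in \eqref{4.6} vanishes a.e. The proof of Theorem \ref{t4.3} now applies with
$e=0$.
\end{proof}

The third application concerns the whole space. For
$0\leq V\in L^1_{\rm loc}(\bbR^n;d^nx)$, let $N^D_L$ be the Dirichlet counting
function of the cube $(-L,L)^n$, and let
\[
\varrho(E)=\liminf_{L\to\infty}\,(2L)^{-n}N^D_L(E).
\]
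When the limit exists, $\varrho$ is the integrated density of states.

\begin{corollary}\label{c4.9}
One has $\varrho((a+b)^2)\geq\varrho(a^2)+\varrho(b^2)$ for all $a,b>0$.
Suppose in addition that $V$ is bounded and periodic, and let $E_0$ be the
bottom of the spectrum of $-\Delta+V$ in $L^2(\bbR^n;d^nx)$. Then every
spectral gap $(E_-,E_+)\subset(E_0,\infty)$ satisfies
\begin{equation}\label{4.16}
E_+^{1/2}-E_-^{1/2}\leq E_0^{1/2}.
\end{equation}
\end{corollary}
\begin{proof}
By \eqref{1.5}, $N^D_L((a+b)^2)\geq N^D_L(a^2)+N^D_L(b^2)$. This inequality
passes to the lower limit.

For bounded periodic $V$, the spectrum is the set of points of increase of
$\varrho$ (cf.\ \cite[Sect.~XIII.16]{RS78}). Let $a^2\in(E_-,E_+)$ and
$b^2>E_0$. Then $\varrho(b^2)>0$, so $\varrho((a+b)^2)>\varrho(a^2)$. Since
$\varrho$ is constant on the gap, $(a+b)^2\geq E_+$. Now let
$a^2\downarrow E_-$ and $b^2\downarrow E_0$.
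\end{proof}

For $n=1$ the constant in \eqref{4.16} cannot be lowered. Indeed, with thin
and increasingly opaque barriers at the integers, the $m$th band shrinks to
the point $(m\pi)^2$. Related gap bounds, derived from trace identities for
plane-wave multipliers, are due to Harrell and Stubbe \cite{HS11}.

\begin{remark}\label{r4.10}
For $V=0$ and bounded $\Om$, iteration of \eqref{1.4} gives
$\mu_{\ell k+1}\leq\ell^2\lambda_k$. The planar inequality with the scaling of
Weyl's law would be $\mu_{j+k}\leq\mu_j+\lambda_k$. It would give
$\mu_{\ell k+1}\leq\ell\lambda_k$. Letting $\ell\to\infty$ would then yield
P\'olya's inequality $\lambda_k\geq4\pi k/|\Om|$ on every bounded planar
Lipschitz domain. We have neither proved nor disproved this stronger
inequality.
\end{remark}

\appendix
\section{An Abstract Version}\label{sA}

The proof of Theorem \ref{t4.3} uses only \eqref{2.3}, the sign of $\gw$, and
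one integration by parts. We record these ingredients in abstract form.

\begin{hypothesis}\label{hA.1}
Let $\cQ$ be a linear subspace of a complex Hilbert space $\cH$. Let
$D\colon\cQ\to\cH$ be linear, and let $\gw$ be a nonnegative form on $\cQ$.
\\
$(i)$ There are unitary operators $U_t$, $t\in\bbR$, in $\cH$ which leave
$\cQ$ invariant and satisfy $DU_tu=U_t(Du+tu)$ and $\gw[U_tu]=\gw[u]$ for
$u\in\cQ$.
\\
$(ii)$ The subspaces $\cQ_1,\cQ_2\subseteq\cQ$ are infinite-dimensional and
invariant under all $U_t$. Moreover, $(g,Df)_\cH=(Dg,f)_\cH$ for $f\in\cQ_1$,
$g\in\cQ_2$.
\end{hypothesis}

For a subspace $\cQ'\subseteq\cQ$, let $E_j(\cQ')$ denote the $j$th min-max
value of the form $\|Du\|_\cH^2+\gw[u]$ on $\cQ'$.

\begin{theorem}\label{tA.2}
Assume Hypothesis \ref{hA.1}. Then
\begin{equation}\label{A.1}
E_{j+k}(\cQ_1+\cQ_2)^{1/2}\leq E_j(\cQ_1)^{1/2}+E_k(\cQ_2)^{1/2},
\qquad j,k\in\bbN.
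\end{equation}
\end{theorem}
\begin{proof}
For $u\in\cQ_1$ and $v\in\cQ_2$, put $f=U_bu$, $g=U_{-a}v$, and $w=f+g$. By
$(i)$, Lemma \ref{l4.1} and \eqref{4.1} give \eqref{4.5} with $e=0$. By
$(ii)$, $B(f,g)=0$ and $w\in\cQ_1+\cQ_2$. The proof of Theorem \ref{t4.3} now
applies without change.
\end{proof}

\begin{remark}\label{rA.3}
In each example below, $\cQ$ is the maximal form domain and $\cQ_2$ is the
closure of the test functions in the form norm. The operators $U_t$ are
bounded in that norm and preserve test functions, so they preserve $\cQ_2$.
The symmetry in Hypothesis \ref{hA.1}\,$(ii)$ holds for test functions $g$ and
extends to $\cQ_2$ by continuity. The choices $\cQ_1=\cQ$ and $\cQ_1=\cQ_2$
then give \eqref{1.4} and \eqref{1.5}, respectively.

$(i)$ \emph{Magnetic fields and matrix-valued potentials.} Consider
$(-i\nabla-A)^2+V$ in $\LOm^N$. Here $A$ is a real vector field in
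$L^2_{\rm loc}$, and $V$ is a locally integrable function with values in the
nonnegative $N\times N$ matrices. Take $D=-i\partial_1-A_1$ and
$U_t=e^{itx_1}$, and let $\gw$ collect the remaining terms.

$(ii)$ \emph{Sub-Laplacians.} Let $X_1,\dots,X_r$ be smooth real vector
fields on $\Om$, with $X_1$ divergence-free. Suppose that a smooth real
function $\varphi$ satisfies $X_1\varphi=1$ and $X_m\varphi=0$, $m\geq2$. For
the form $\sum_{m=1}^r\|X_mu\|^2+\|V^{1/2}u\|^2$, with $V$ as in Hypothesis
\ref{h2.1}, take $D=-iX_1$ and $U_t=e^{it\varphi}$. This covers open subsets
of any Carnot group, with $\varphi$ a coordinate of the first layer.
\end{remark}

\end{document}
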